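\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Dif}{\mathfrak{D}_F}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Af}{\mathbb{A}_{\mathrm{fin}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Determining Hilbert Modular Forms: A Short Proof]{Determining Hilbert Modular Forms by Rankin-Selberg Central Values: A Short Proof in the Weight Aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
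We give a short proof of the theorem of Hamieh and Tanabe that a primitive Hilbert cusp form $\g$ is determined by the values $L(\f\otimes\g,\frac12)$, with $\f$ ranging over the primitive forms of level one in infinitely many weights. The twisted first moment is computed directly from the Rankin-Selberg integral, and its off-diagonal part is bounded by one contour deformation. The argument applies to every infinite set of even weights whose components are at least $4$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Luo and Ramakrishnan \cite{LR} showed that a newform can be recovered from the central $L$-values of its quadratic twists. Analogous results for twists by cusp forms were obtained by Luo \cite{Luo} in the level aspect, and by Ganguly, Hoffstein, and Sengupta \cite{GHS} and Y.~Zhang \cite{YZ} in the weight aspect. Hamieh and Tanabe \cite{HT1,HT2} carried both aspects over to a totally real field $F$ of degree $n$. This paper gives a simpler proof of their weight aspect result \cite[Theorem~0.1]{HT2}, in the following form. The notation is explained in Section~\ref{sec:background}.

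\begin{thm}\label{thm:main}
Let $l,l'\in2\mathbb{N}^n$, and let $\g\in S_l^{\mathrm{new}}(\n)$ and $\g'\in S_{l'}^{\mathrm{new}}(\n')$ be normalized Hecke eigenforms. Suppose that there are infinitely many $k\in2\mathbb{N}^n$, with all $k_j\geq4$, such that
\[L\left(\f\otimes\g,\tfrac12\right)=L\left(\f\otimes\g',\tfrac12\right)\]
for every normalized Hecke eigenform $\f\in S_k(\OF)$. Then $\g=\g'$.
\end{thm}

The theorem in \cite{HT2} requires every $k_j$ to be sufficiently large, so it is contained in Theorem~\ref{thm:main}. So is the variant, mentioned there without proof, in which $k_j>l_j$ and only $\max_jk_j$ tends to infinity. As in \cite{HT2}, weights with a component equal to $2$ are not considered.

Like the earlier authors, we deduce the theorem from an asymptotic formula for a twisted first moment. The simplification lies in the proof of that formula. In \cite{HT2}, which follows the method of \cite{GHS} and is the only proof we know over a general $F$, an approximate functional equation and the Petersson formula lead to sums of Kloosterman sums and Bessel functions. These are transformed by the functional equation of the additive twists of $\g$. The resulting Mellin-Barnes integrals are then estimated and summed over the unit group.

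None of these steps is needed here. We write the moment as the inner product of $\g E$ with a Poincar\'e series, where $E$ is an Eisenstein series at $s=\frac12$, and we multiply the Fourier expansions of $\g$ and $E$. The constant term of $E$ gives the main term. The remaining terms form one series over a lattice, in which $k$ enters only through an integral of a power of the rational function $w(1-w)/(\alpha-w)$. On a suitable contour this function has modulus at most $1$, so the series has a majorant independent of $k$. Units and ideal classes need no separate treatment. The only arithmetic estimates used are Hecke's trivial bound and the divisor bound. Apart from the basic theory of Hilbert newforms, including strong multiplicity one, the one result we quote is the analytic continuation of Eisenstein series on $\mathrm{GL}_2$.

Pairing such a product with a Poincar\'e series is the classical method of holomorphic projection; see Sturm \cite{Sturm}, Gross and Zagier \cite[Chapter~IV]{GZ}, and, over totally real fields, S.~Zhang \cite{SZ}. Over $\mathbb{Q}$, exact moment formulas of the same shape as our Proposition~\ref{prop:exact} were derived from the Petersson formula by Goldfeld and Zhang \cite{GoZ} and developed by Nelson \cite{Nelson}. Hoffstein, Lee, and Nastasescu \cite{HLN} proved an analogue for a family of Maass forms and applied it to a determination problem. Our contour is a saddle point contour of the kind used for Jacobi polynomials \cite[Chapter~VIII]{Szego}. The contribution of this paper is to show that holomorphic projection and the uniform bound of Lemma~\ref{lem:kernel} suffice for the whole theorem, over any $F$ and at any level.

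\medskip

Section~\ref{sec:background} sets up the notation and the Rankin-Selberg integral. Section~\ref{sec:proof} expresses the moment through a diagonal term $M_{\g,\m}(k)$ and a remainder $R_{\g,\m}(k)$, and deduces the theorem from estimates for these two terms. The estimates are proved in Sections~\ref{sec:main} and~\ref{sec:error}.

\section{Notations and Preliminaries}\label{sec:background}

\subsection{The Base Field}
Let $\OF$, $\Dif$, and $d_F=\norm(\Dif)$ be the ring of integers, the different, and the discriminant of $F$. We embed $F$ in $\R^n$ by its real places, and write $y\gg0$ if all $y_j>0$. For $n$-tuples we put
\[y^z=\prod_jy_j^{z_j},\qquad\Gamma(z)=\prod_j\Gamma(z_j),\qquad\log y=\sum_j\log y_j,\qquad\trace(y)=\sum_jy_j,\]
reading a scalar as a constant tuple where necessary.

Let $\A=\R^n\times\Af$ be the ad\`ele ring and $\Ohat$ the closure of $\OF$ in $\Af$. The standard character $\psi$ of $F\backslash\A$ equals $e^{2\pi i\trace(x)}$ on $\R^n$ and is trivial on $\Dif^{-1}\Ohat$. We use Lebesgue measure on $\R^n$, and normalize the measure on $\Af$ so that $F\backslash\A$ has volume $1$. The multiplicative measure is $d^\times y=\prod_jdy_j/|y_j|$ on $(\R^\times)^n$, and on $\Af^\times$ it gives $\Ohat^\times$ volume $1$. For $t\in\Af^\times$, the fractional ideal $t\Dif$ has norm $d_F/|t|$.

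\subsection{Hilbert Modular Forms}
Let $G=\mathrm{PGL}_2$ and $X=G(F)\backslash G(\A)$. Let $B$ be the upper triangular subgroup and $U$ its unipotent radical, and put
\[u(x)=\begin{bmatrix}1&x\\0&1\end{bmatrix},\quad a(y)=\begin{bmatrix}y&0\\0&1\end{bmatrix},\quad\rho(\theta)=\begin{bmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{bmatrix},\quad w_0=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.\]
Let $K$ be the image of $\mathrm{GL}_2(\Ohat)$, and let $K_0(\n)$ be the subgroup with lower left entry in $\n\Ohat$. Every element of $G(\A)$ has the form
\begin{equation}\label{eq:iwasawa}
u(x)a(yt)\kappa\rho(\theta),\qquad x\in\A,\ y\in(\R^\times)^n,\ t\in\Af^\times,\ \kappa\in K,\ \theta\in(\R/\pi\mathbb{Z})^n.
\end{equation}
We use the Haar measure $|yt|^{-1}dx\,d^\times y\,d^\times t\,d\kappa\,d\theta$, where $d\kappa$ and $d\theta$ have mass $1$. Write $v_\n$ for the volume of $K_0(\n)$ and $\langle\phi,\phi'\rangle=\int_X\phi\overline{\phi'}$. A function $\phi$ has weight $k$ if $\phi(h\rho(\theta))=e^{ik\cdot\theta}\phi(h)$. The Fourier coefficients of a function on $X$ are
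\[W_\phi^\alpha(h)=\int_{F\backslash\A}\phi(u(x)h)\psi(-\alpha x)\,dx\qquad(\alpha\in F),\]
and $W_\phi^\alpha(h)=W_\phi^1(a(\alpha)h)$ for $\alpha\neq0$.

For $k\in2\mathbb{N}^n$, the space $S_k(\n)$ consists of the right $K_0(\n)$-invariant cusp forms $\f$ of weight $k$ on $X$ such that $y^{-k/2}\f(u(x)a(y)h)$ is holomorphic in $x+iy\in\mathbb{H}^n$ for each $h\in G(\Af)$. Put $e_k(y)=y^{k/2}e^{-2\pi\trace(y)}$ if $y\gg0$, and $e_k(y)=0$ otherwise. For $y\gg0$ and $h\in G(\Af)$, the coefficient $W_\f^\alpha(a(y)h)$ vanishes unless $\alpha\gg0$, in which case
\begin{equation}\label{eq:hecke}
W_\f^\alpha(a(y)h)=c_\f(\alpha,h)\,e_k(\alpha y),\qquad|c_\f(\alpha,h)|\leq e^{2\pi n}\sup_X|\f|.
\end{equation}
The inequality is Hecke's bound, and follows by taking $y=\alpha^{-1}$. The coefficients $C_\f(\m)$, which vanish unless the ideal $\m$ is integral, are defined by
\begin{equation}\label{eq:coefficients}
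W_\f^1(a(yt))=\frac{C_\f(t\Dif)}{\sqrt{\norm(t\Dif)}}\,e_k(y)\qquad\left(y\in(\R^\times)^n,\ t\in\Af^\times\right).
\end{equation}
This is the normalization of \cite{HT2}.

Let $\Pi_k(\n)$ be the set of primitive forms, that is, of Hecke eigenforms in $S_k^{\mathrm{new}}(\n)$ with $C_\f(\OF)=1$. Their coefficients are real, and $\Pi_k(\OF)$ is an orthogonal basis of the finite-dimensional space $S_k(\OF)$; see \cite[Section~2]{Shimura}. By strong multiplicity one \cite[II, Section~4]{JS}, two primitive forms, of any weights and levels, are equal if their coefficients agree at almost all primes.

\subsection{Eisenstein Series}
Fix $\n$. Let $\Phi$ be the characteristic function of the set of $(c,d)\in\n\Ohat\times\Ohat$ such that $d$ is a unit at each prime dividing $\n$. For $\Re(s)>1$ and $h\in G(\Af)$, put
\[\varphi_s(h)=|\det h|^s\int_{\Af^\times}\Phi\big((0,z)h\big)|z|^{2s}\,d^\times z.\]
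If $\zeta_F^\n$ denotes the Dedekind zeta function without its Euler factors at $\n$, then
\begin{equation}\label{eq:section}
\varphi_s(u(x)a(t)\kappa)=\zeta_F^\n(2s)\,|t|^s\,\one_{K_0(\n)}(\kappa).
\end{equation}
For $r\in\mathbb{Z}^n$, let $\varphi_{r,s}$ be the function on $G(\A)$ whose value at \eqref{eq:iwasawa} is $|y|^se^{2ir\cdot\theta}\varphi_s(a(t)\kappa)$. The Eisenstein series of weight $2r$ is
\[E_{r,s}(h)=\sum_{\gamma\in B(F)\backslash G(F)}\varphi_{r,s}(\gamma h).\]
Its product with $\prod_j\pi^{-s-|r_j|}\Gamma(s+|r_j|)$ is the Eisenstein series attached to the Schwartz function
\[\Phi\otimes\prod_j\big(d_j-i\,\mathrm{sgn}(r_j)c_j\big)^{2|r_j|}e^{-\pi(c_j^2+d_j^2)}\]
on $\A^2$. Such a series continues holomorphically to $s\neq0,1$ and has moderate growth, locally uniformly in $s$; see \cite[Section~19]{Jacquet} or \cite[I, Section~4]{JS}. The same therefore holds for $E_{r,s}$.

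Let $y\gg0$, $h\in G(\Af)$, and $\Re(s)>1$. The cosets in $B(F)\backslash G(F)$ are represented by $1$ and by $w_0u(\xi)$ with $\xi\in F$. At a real place, the matrix $w_0u(xy)a(y)$ has determinant $y$ and bottom row $(y,xy)$. Unfolding the sum over $\xi$ thus gives
\begin{equation}\label{eq:fourier}
W_{E_{r,s}}^\beta(a(y)h)=\one_{\beta=0}\,\varphi_s(h)y^s+b_\beta(h,s)\,y^{1-s}\prod_jV_{r_j}(\beta_jy_j,s),
\end{equation}
where
\begin{align*}
b_\beta(h,s)&=\int_{\Af}\varphi_s(w_0u(x)h)\psi(-\beta x)\,dx,\\
V_m(v,s)&=\int_{-\infty}^\infty\left(\frac{x-i}{x+i}\right)^m\frac{e^{-2\pi ivx}}{(1+x^2)^s}\,dx\qquad(m\in\mathbb{Z},\ v\in\R).
\end{align*}
Note that $b_\beta$ does not depend on $r$. The next lemma shows, in particular, that \eqref{eq:fourier} remains valid at $s=\frac12$ when $\beta\neq0$.

\begin{lemma}\label{lem:eisenstein}
\begin{enumerate}
\item Fix $t\in\Af^\times$. There is an integer $D\geq1$ such that, for all $h\in a(t)K$ and $\beta\neq0$, the function $b_\beta(h,s)$ is entire and vanishes unless $\beta\in D^{-2}\OF$. Moreover, $b_\beta(h,\frac12)\ll|\norm(\beta)|^{1/4}$, uniformly in $h$.
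\item For $v\neq0$, the improper integral $V_m(v,s)$ converges and is holomorphic in $\Re(s)>0$. At $s=\frac12$, its truncations to $[-Y,Y]$ are $O_m(|v|^{-1/4})$, uniformly in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $(0,z)w_0u(x)=(z,zx)$, the substitution $x\mapsto x/z$ gives
\[b_\beta(h,s)=|t|^s\int_{\Af^\times}\Phi_h(z,\beta/z)|z|^{2s-1}d^\times z,\qquad\Phi_h(z,z')=\int_{\Af}\Phi\big((z,x)h\big)\psi(-z'x)\,dx.\]
As $h$ runs over $a(t)\mathrm{GL}_2(\Ohat)$, only finitely many Schwartz-Bruhat functions $\Phi_h$ occur. They are bounded, and are supported in $(D^{-1}\Ohat)^2$ for some $D$. So the integrand vanishes unless $D^2\beta\in\OF$ and $Dz$ generates an integral ideal dividing $D^2\beta$. The integral is therefore a finite sum. At $s=\frac12$ it is at most a constant times the number of these divisors, which is $O(|\norm(\beta)|^{1/4})$.

(2) The factor multiplying $e^{-2\pi ivx}$ tends to $0$ at infinity, and its derivative is $O((1+x^2)^{-\Re(s)-1/2})$, locally uniformly in $s$. Integration by parts gives the first assertion. At $s=\frac12$, this factor has modulus at most $|x|^{-3/4}$ and its derivative is $O_m(|x|^{-7/4})$. The second assertion follows by estimating trivially on $|x|\leq1/|v|$ and integrating by parts elsewhere.
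\end{proof}

\subsection{Rankin-Selberg Convolutions}
For $\f\in\Pi_k(\OF)$ and $\g\in\Pi_l(\n)$, the convolution $L(\f\otimes\g,s)$ is the analytic continuation of
\[\zeta_F^\n(2s)\sum_{\m\subset\OF}\frac{C_\f(\m)C_\g(\m)}{\norm(\m)^s}.\]
For the rest of the paper we write
\[r=\frac{k-l}2,\qquad A=\frac{k+l-1}2,\qquad\Gamma_A=\frac{\Gamma(A)}{(4\pi)^A},\qquad E=E_{r,1/2}.\]
The product $\g E_{r,s}$ has weight $k$ and decays rapidly. For large $\Re(s)$, we unfold the Eisenstein series, apply Parseval's identity on $F\backslash\A$, and use \eqref{eq:coefficients} and \eqref{eq:section}. This gives
\begin{align*}
\langle\g E_{r,s},\f\rangle&=\int_{U(\A)\backslash G(\A)}W_\g^1\,\overline{W_\f^1}\,\varphi_{r,s}\\
&=v_\n\zeta_F^\n(2s)\sum_{\m\subset\OF}\frac{C_\f(\m)C_\g(\m)}{\norm(\m)}\left(\frac{d_F}{\norm(\m)}\right)^{s-1}\int_{y\gg0}e_k(y)e_l(y)y^{s-1}d^\times y.
\end{align*}
Continuing to $s=\frac12$, we obtain
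\begin{equation}\label{eq:RS}
\langle\g E,\f\rangle=v_\n d_F^{-1/2}\,\Gamma_A\,L\left(\f\otimes\g,\tfrac12\right).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Twisted First Moment}
Fix $\g\in\Pi_l(\n)$, a nonzero integral ideal $\m$, and $t\in\Af^\times$ with $t\Dif=\m$. From now on all $k_j\geq4$. Implied constants may depend on $F$, $\g$, and $t$, but not on $k$ unless this is indicated. The moment to be evaluated is
\[\mathcal{S}_{\g,\m}(k)=\sum_{\f\in\Pi_k(\OF)}\omega_\f\,C_\f(\m)\,L\left(\f\otimes\g,\tfrac12\right),\qquad\omega_\f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}d_F\langle\f,\f\rangle}.\]

Its off-diagonal terms have an arithmetic part and an archimedean part. The arithmetic part, which is independent of $k$, is
\[\lambda(\alpha)=\int_Kc_\g(\alpha,a(t)\kappa)\,b_{1-\alpha}\left(a(t)\kappa,\tfrac12\right)d\kappa\qquad(\alpha\in F,\ \alpha\gg0,\ \alpha\neq1).\]
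For a positive real number $\alpha\neq1$, the archimedean part at the $j$th place is
\begin{equation}\label{eq:H}
H_j(\alpha)=\alpha^{l_j/2}\int_{-\infty}^\infty\left(\frac{x-i}{x+i}\right)^{r_j}\left(\frac{1+\alpha+i(1-\alpha)x}2\right)^{-A_j}\frac{dx}{\sqrt{1+x^2}},
\end{equation}
with the principal branch of the power. We shall compare it with
\[\Omega(\alpha)=|1-\alpha|^{-1/4}(1+\alpha)^{-5/4}.\]
By \eqref{eq:hecke} and Lemma~\ref{lem:eisenstein}(1), the function $\lambda$ is supported on the lattice $D^{-2}\OF\subset\R^n$ and satisfies $\lambda(\alpha)\ll\prod_j|1-\alpha_j|^{1/4}$. Hence
\begin{equation}\label{eq:majorant}
\sum_{\alpha\gg0,\ \alpha\neq1}|\lambda(\alpha)|\prod_j\Omega(\alpha_j)\ll\sum_{\alpha\in D^{-2}\OF}\prod_j(1+|\alpha_j|)^{-5/4}<\infty,
\end{equation}
because a unit cube contains a bounded number of lattice points.

\begin{prop}\label{prop:exact}
Let $d\mu(y)=\Gamma_A^{-1}y^Ae^{-4\pi\trace(y)}d^\times y$, a probability measure on $y\gg0$. Then
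\[v_\n|t|^{1/2}\,\mathcal{S}_{\g,\m}(k)=M_{\g,\m}(k)+R_{\g,\m}(k),\]
where
\begin{align}
M_{\g,\m}(k)&=\int_Kc_\g(1,a(t)\kappa)\int_{y\gg0}y^{-1/2}\,W_E^0(a(yt)\kappa)\,d\mu(y)\,d\kappa,\label{eq:M}\\
R_{\g,\m}(k)&=\sum_{\alpha\gg0,\ \alpha\neq1}\lambda(\alpha)\prod_jH_j(\alpha_j).\label{eq:R}
\end{align}
\end{prop}

\begin{proof}
Define $p$ on $G(\A)$ by
\[p\big(u(x)a(yt')\kappa\rho(\theta)\big)=\psi(x)\,e_k(y)\,e^{ik\cdot\theta}\,\one_{t\Ohat^\times}(t').\]
This is well defined because $\psi$ is trivial on $t\Ohat$. The sum $P(h)=\sum_{\gamma\in U(F)\backslash G(F)}p(\gamma h)$ is the usual Poincar\'e series, and it lies in $S_k(\OF)$. Indeed, $\int e_k(y)y^{-1}d^\times y$ is finite because all $k_j>2$, so the sum converges absolutely in $L^1(X)$. Its terms satisfy the holomorphy condition, so it converges locally uniformly to a holomorphic form. An integrable holomorphic form is cuspidal.

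For a bounded continuous function $\phi$ of weight $k$ on $X$, unfolding gives
\begin{equation}\label{eq:unfold}
\langle\phi,P\rangle=|t|^{-1}\int_K\int_{y\gg0}W_\phi^1(a(yt)\kappa)\,e_k(y)\,y^{-1}d^\times y\,d\kappa.
\end{equation}
For $\phi=\f\in\Pi_k(\OF)$, this reads $\langle\f,P\rangle=\sqrt{\norm(\m)}\,\omega_\f C_\f(\m)\langle\f,\f\rangle$. Thus $P=\sqrt{\norm(\m)}\sum_\f\omega_\f C_\f(\m)\f$, and \eqref{eq:RS} yields
\[\langle\g E,P\rangle=v_\n|t|^{-1/2}\,\Gamma_A\,\mathcal{S}_{\g,\m}(k).\]

Now take $\phi=\g E$ in \eqref{eq:unfold}, and insert $W_{\g E}^1=\sum_\alpha W_\g^\alpha W_E^{1-\alpha}$. Only $\alpha\gg0$ contribute. By \eqref{eq:hecke}, the term $\alpha=1$ is $|t|^{-1}\Gamma_AM_{\g,\m}(k)$. By \eqref{eq:hecke} and \eqref{eq:fourier}, a term with $\alpha\neq1$ is $|t|^{-1}\lambda(\alpha)$ times the product over $j$ of
\begin{equation}\label{eq:local}
\alpha_j^{l_j/2}\int_0^\infty V_{r_j}\left((1-\alpha_j)y,\tfrac12\right)e^{-2\pi(1+\alpha_j)y}\,y^{A_j}\frac{dy}y.
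\end{equation}
By Lemma~\ref{lem:eisenstein}(2), the same expression with absolute values inside the integral is
\[\ll_k\alpha_j^{l_j/2}\,|1-\alpha_j|^{-1/4}(1+\alpha_j)^{1/4-A_j}\leq\Omega(\alpha_j),\]
since $A_j-\frac14\geq\frac{l_j}2+\frac54$. The estimate \eqref{eq:majorant} holds equally with absolute values inside the integral defining $\lambda$, so termwise integration is justified.

Finally, substitute the definition of $V_{r_j}$ in \eqref{eq:local} and integrate over $y$ first. The bound on truncations in Lemma~\ref{lem:eisenstein}(2) permits this, by dominated convergence. The result is $\Gamma(A_j)(4\pi)^{-A_j}H_j(\alpha_j)$. Therefore
\[\langle\g E,P\rangle=|t|^{-1}\,\Gamma_A\big(M_{\g,\m}(k)+R_{\g,\m}(k)\big),\]
and comparing the two evaluations proves the proposition.
\end{proof}

\subsection{Proof of Main Theorem}
Let $\gamma_\n>0$ be the residue of $\zeta_F^\n(s)$ at $s=1$, and recall that $\log k=\sum_j\log k_j$.

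\begin{lemma}\label{lem:main}
Uniformly for $k\in2\mathbb{N}^n$ with all $k_j\geq4$,
\begin{enumerate}
\item $\displaystyle M_{\g,\m}(k)=2v_\n|t|^{1/2}\,\gamma_\n\frac{C_\g(\m)}{\sqrt{\norm(\m)}}\log k+O(1)$,
\item $R_{\g,\m}(k)=O(1)$.
\end{enumerate}
\end{lemma}

Part (1) is proved in Section~\ref{sec:main} and part (2) in Section~\ref{sec:error}. Together with Proposition~\ref{prop:exact}, they give the asymptotic formula of \cite{HT2}, now for every $\m$.

\begin{prop}\label{prop:asymptotic}
In the same range of $k$,
\[\mathcal{S}_{\g,\m}(k)=2\gamma_\n\frac{C_\g(\m)}{\sqrt{\norm(\m)}}\log k+O(1).\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The factors $\omega_\f C_\f(\m)$ do not involve $\g$. So $\mathcal{S}_{\g,\m}(k)=\mathcal{S}_{\g',\m}(k)$ for all $k$ in an infinite set, on which $\log k$ is necessarily unbounded. Proposition~\ref{prop:asymptotic} then gives $\gamma_\n C_\g(\m)=\gamma_{\n'}C_{\g'}(\m)$ for every $\m$. The case $\m=\OF$ shows that $\gamma_\n=\gamma_{\n'}$. Hence $\g$ and $\g'$ have the same coefficients, and $\g=\g'$ by strong multiplicity one.
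\end{proof}

\section{Contribution of $M_{\g,\m}(k)$}\label{sec:main}

We only need to know how the constant term of $E_{r,s}$ depends on $r$. Put $w=(x-i)/(x+i)$. Then
\[\frac{d}{dx}\,\frac{(x-i)w^m}{(1+x^2)^s}=\frac{(m+1-s)w^m-(m+s)w^{m+1}}{(1+x^2)^s}.\]
Integrating over $\R$ with $\Re(s)>1$ gives $(m+s)V_{m+1}(0,s)=(m+1-s)V_m(0,s)$. Also $V_{-m}(0,s)=V_m(0,s)$, by the substitution $x\mapsto-x$. Consequently
\[\prod_jV_{r_j}(0,s)=V_0(0,s)^n\,q(s),\qquad q(s)=\prod_j\prod_{0\leq m<|r_j|}\frac{m+1-s}{m+s}.\]
We have $q(\frac12)=1$ and
\[-\tfrac12\,q'\left(\tfrac12\right)=\sum_j\sum_{0\leq m<|r_j|}\frac1{m+\frac12}=\log k+O(1).\]

Comparing \eqref{eq:fourier} for $\beta=0$ with its special case $r=0$, $y=1$, we find that
\[W_{E_{r,s}}^0(a(y)h)=\varphi_s(h)\big(y^s-q(s)y^{1-s}\big)+W_{E_{0,s}}^0(h)\,q(s)y^{1-s}.\]
Take $h=a(t)\kappa$ and continue this identity to $s=\frac12$. There $W_{E_{0,s}}^0(h)$ is holomorphic, independent of $k$, and bounded for $\kappa\in K$. In the first term we use \eqref{eq:section} and $\zeta_F^\n(2s)\sim\gamma_\n/(2s-1)$. This gives
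\[y^{-1/2}\,W_E^0(a(yt)\kappa)=\gamma_\n|t|^{1/2}\,\one_{K_0(\n)}(\kappa)\,(\log y+\log k)+O(1),\]
uniformly in $y$, $\kappa$, and $k$. Moreover,
\[\int_{y\gg0}\log y\,d\mu(y)=\sum_j\left(\frac{\Gamma'}\Gamma(A_j)-\log4\pi\right)=\log k+O(1).\]
The function $c_\g(1,a(t)\kappa)$ is bounded on $K$, and by \eqref{eq:coefficients} it equals $C_\g(\m)/\sqrt{\norm(\m)}$ on $K_0(\n)$. Inserting these facts in \eqref{eq:M} proves Lemma~\ref{lem:main}(1).

\section{Contribution of $R_{\g,\m}(k)$}\label{sec:error}

The series \eqref{eq:majorant} does not depend on $k$. In view of \eqref{eq:R}, Lemma~\ref{lem:main}(2) is therefore a consequence of the following bound.

\begin{lemma}\label{lem:kernel}
For all real $\alpha>0$ with $\alpha\neq1$, we have $H_j(\alpha)\ll\Omega(\alpha)$, with an implied constant depending only on $l_j$.
\end{lemma}

\begin{proof}
We drop the index $j$. The substitution $w=(x-i)/(x+i)$ maps $\R$ onto the unit circle with the point $1$ removed, and
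\begin{equation}\label{eq:cayley}
\frac{1+\alpha+i(1-\alpha)x}2=\frac{\alpha-w}{1-w},\qquad\frac{dx}{\sqrt{1+x^2}}=\pm\frac{dw}{w^{1/2}(1-w)}.
\end{equation}
Since $r-\frac12=A-l$, the integral \eqref{eq:H} becomes
\[H(\alpha)=\pm\int_{|w|=1}\left(\frac{\sqrt\alpha}w\right)^lQ(w)^A\,\frac{dw}{1-w},\qquad Q(w)=\frac{1-w}{\alpha/w-1}.\]
Here $2A$ is an integer, and $Q$ has no zeros or poles in the simply connected domain $\mathbb{C}\setminus[0,\infty)$. So $Q^A$ is a holomorphic function on that domain, determined up to sign. We claim that the integral may be taken over a path $\mathcal{C}$ on which
\begin{equation}\label{eq:path}
\left|\frac{\sqrt\alpha}w\right|^l|Q(w)|^{A-1/4}\ll_l(1+\alpha)^{-5/4}\qquad\text{and}\qquad\left|\frac\alpha w-1\right|\geq\frac{|1-\alpha|}2.
\end{equation}

If $\alpha>1$, we keep the unit circle, where the second inequality is clear. Taking real parts in the first identity of \eqref{eq:cayley} shows that $|Q|\leq2/(1+\alpha)<1$. The first inequality follows, since $A-\frac14\geq\frac l2+\frac54$.

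If $\alpha<1$, let $\mathcal{C}$ run from $1$ to $\sqrt\alpha$ along the upper edge of the cut, once counterclockwise around $|w|=\sqrt\alpha$, and back to $1$ along the lower edge. The integrand extends continuously to the boundary of the slit annulus $\sqrt\alpha<|w|<1$, because $\alpha<\sqrt\alpha$ and $A>1$. So Cauchy's theorem allows us to use this path. On the inner circle we have $\alpha/w=\overline w$, and hence $|Q|=1$. On the two segments we have $\alpha/w\leq w\leq1$, and hence $|Q|\leq1$. Since $|w|\geq\sqrt\alpha$ on $\mathcal{C}$, the first expression in \eqref{eq:path} is at most $1$, and the second is at least $1-\sqrt\alpha\geq(1-\alpha)/2$. This proves the claim.

In both cases, \eqref{eq:path} gives
\[H(\alpha)\ll_l(1+\alpha)^{-5/4}\int_{\mathcal{C}}|Q(w)|^{1/4}\frac{|dw|}{|1-w|}\ll\Omega(\alpha)\int_{\mathcal{C}}\frac{|dw|}{|1-w|^{3/4}}.\]
The last integral is bounded by an absolute constant. Indeed, each segment contributes at most $4$. The circle has radius at most $1$ and $|1-w|\geq|\sin(\arg w)|$, so it contributes at most $\int_0^{2\pi}|\sin\theta|^{-3/4}d\theta$.
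\end{proof}

This completes the proof of Lemma~\ref{lem:main}, and with it the proof of Theorem~\ref{thm:main}.

\end{document}
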